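\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\seq}{\subseteq}
\newcommand{\ct}[1]{{\bf\cite{#1}}}

\begin{document}

\title{\bf\Large Subspaces, forests, and Boolean packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farley and Srinivasan partitioned the lattice of subspaces of $\F_q^n$ into
symmetric Boolean subsets, grouped according to Motzkin paths. We extend their
theorem from paths to rooted forests. This gives an explicit Boolean packing, with
an exact count of its members, for every geometric lattice built up by direct sums
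and $q$-lifts.

Bj\"orner asked whether every finite geometric lattice has a Boolean packing. We
show that the answer is no: the lattice of flats of the graph $K_{2,N}$ has one if
and only if $N\leq 4$. In a Boolean packing of a lattice of rank $n$, the minimum and
maximum ranks of each member add up to at least $n$. We construct geometric lattices
in which every partition into Boolean subsets has a member for which this sum is
less than $4\sqrt n$.
\end{abstract}

\section{Introduction}

This paper takes up two questions on cutting a geometric lattice into Boolean
algebras:

(i) Does the Motzkin path decomposition of the subspace lattice, due to Farley and
Srinivasan \ct{fs}, extend to lattices that are not modular?

(ii) Does every finite geometric lattice have a Boolean packing? This was asked by
Bj\"orner (Exercise 7.36 in \ct{bj}).

We answer the first question in the affirmative, with rooted forests in the place of
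paths, and the second in the negative. The two answers lie close together: our
smallest counterexample to (ii) is one of the lattices in (i) with a single atom
removed.

We begin with the definitions, following \ct{fs}. Write $[n]=\{1,\ldots,n\}$ and let
$B(n)$ be the poset of subsets of $[n]$. Let $L$ be a finite geometric lattice of
rank $n$, with rank function $r$, and let $L_k$ be its set of elements of rank $k$.
A subset $Q\seq L$ is {\em Boolean} if, in the induced order, it has a least element
$z$ and a greatest element $z'$ and is isomorphic to $B(r(z')-r(z))$. The element
of $Q$ that corresponds to a $j$-element set then has rank $r(z)+j$. Put
$$\sigma(Q)=r(z)+r(z').$$
A {\em Boolean partition} of $L$ is a partition into Boolean subsets. It is a
{\em Boolean packing} if $\sigma(Q)\geq n$ for all its members $Q$, and a
{\em symmetric Boolean decomposition} (SBD) if $\sigma(Q)=n$ for all of them.

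Let $B_q(n)$ be the lattice of subspaces of $\F_q^n$. Griggs \ct{gr} showed that it
can be partitioned into symmetric chains, and Vogt and Voigt \ct{vv} constructed such
a partition. Farley and Srinivasan \ct{fs} went further and constructed an SBD, which
explains an expansion of the $q$-binomial coefficients found in \ct{ds}. Boolean
packings are also known for partition and Dowling lattices \ct{sr}. A Boolean packing
of $L$ gives $|L_k|\leq |L_j|$ for $k\leq j\leq n-k$. These top-heavy inequalities
are now known for all geometric lattices, by Hodge theory \ct{hw,bhmpw}, and
Bj\"orner's question asks for a combinatorial structure behind them. As far as we
know, the question has remained open.

Let $T$ be a rooted forest with $n$ vertices; we write $T$ for the vertex set as
well. Let $T_v$ consist of $v$ and its descendants. A vector in $\F_q^T$ is a
{\em chain vector} if, of any two vertices in its support, one is a descendant of
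the other. Let
$$B_q(T)=\{X\seq \F_q^T \;:\; X \mbox{ is a subspace spanned by chain vectors}\},$$
ordered by inclusion. This is the lattice of flats of the set of chain vectors, so it
is a geometric lattice. Its rank function is dimension and its rank is $n$. If $T$ is
a path rooted at one end then $B_q(T)=B_q(n)$. If some vertex has two children then
$B_q(T)$ is not modular. Disjoint union of forests corresponds to direct sum of
matroids, and adding a new root corresponds to the $q$-lift of Whittle \ct{wh}.

A {\em Motzkin labelling} $P$ of $T$ assigns a pair $(g_v,h_v)$ of nonnegative
integers to each vertex $v$, subject to the following conditions.
\begin{itemize}
\item[(M1)] If $c_1,\ldots,c_s$ are the children of $v$, then
$h_{c_i}\leq g_v\leq h_{c_1}+\cdots+h_{c_s}$ for all $i$. In particular $g_v=0$ at a
leaf.
\item[(M2)] $h_v-g_v$ equals $1$, $0$, or $-1$. We call $v$ an {\em up},
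{\em horizontal}, or {\em down} vertex accordingly.
\item[(M3)] $h_v=0$ at every root.
\end{itemize}
Let $\cM(T)$ be the set of Motzkin labellings, and let $u(P)$ and $d(P)$ be the
numbers of up and down vertices of $P$.

Let $\mu_q(g;h_1,\ldots,h_s)$ be the number of subspaces of codimension $g$ in
$\F_q^{h_1}\oplus\cdots\oplus\F_q^{h_s}$ that meet each summand in $0$. The
{\em weight} of a vertex $v$ with children $c_1,\ldots,c_s$ is
$\mu_q(g_v;h_{c_1},\ldots,h_{c_s})$ multiplied by
\begin{itemize}
\item $1$, if $v$ is an up vertex,
\item $q^{g_v}$, if $v$ is a horizontal vertex,
\item $q^{g_v-1}+q^{g_v}+\cdots+q^{2g_v-2}$, if $v$ is a down vertex.
\end{itemize}
Let $w(P,q)$ be the product of the weights of all the vertices.

For $A\seq T$ let $\pr_A$ be the coordinate projection onto $\F_q^A\seq\F_q^T$. Given
$X\in B_q(T)$, put $\chi(A)=\dim\pr_A(X)-\dim(X\cap\F_q^A)$ and define a labelling
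$\Psi(X)$ by
\begin{equation}\label{psi}
g_v=\chi(T_v\setminus\{v\}),\qquad h_v=\chi(T_v).
\end{equation}

\begin{theorem}\label{forest}
The map $\Psi$ takes $B_q(T)$ to $\cM(T)$. For $P\in\cM(T)$ we have $u(P)\geq d(P)$,
and $\Psi^{-1}(P)$ is a disjoint union of $(q-1)^{d(P)}w(P,q)$ Boolean subsets, each
with minimum rank $u(P)$ and maximum rank $n-d(P)$. Consequently $B_q(T)$ has a
Boolean packing, and
\begin{equation}\label{identity}
|B_q(T)_k|=\sum_{P\in\cM(T)}(q-1)^{d(P)}\,w(P,q)\binom{n-u(P)-d(P)}{k-u(P)}.
\end{equation}
\end{theorem}

Take $T$ to be the path on $[n]$ in which $j+1$ is the parent of $j$. Then
$g_j=h_{j-1}$ (with $h_0=0$), so a Motzkin labelling is a Motzkin path, $u(P)=d(P)$,
and all the factors $\mu_q$ equal $1$. Moreover $\dim\pr_{[j]}(X)$ and
$\dim(X\cap\F_q^{[j]})$ count the left and the right pivotal columns of $X$ in $[j]$,
so $\Psi$ is the map defined in \ct{fs}. In this case Theorem \ref{forest} is the main
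theorem of that paper (Theorem 1.2 there).

Our other two results concern Bj\"orner's question. The lattice of flats of a graph
means that of its cycle matroid.

\begin{theorem}\label{counter}
The lattice of flats of $K_{2,N}$ has a Boolean packing if and only if $N\leq 4$.
Hence for every $n\geq 6$ there is a geometric lattice of rank $n$ with no Boolean
packing.
\end{theorem}

Nor can the question be repaired by asking only for $\sigma(Q)\geq\varepsilon n$.

\begin{theorem}\label{strong}
(i) For every $n\geq 4$ there is a geometric lattice of rank $n$ in which every
Boolean partition has a member $Q$ with $\sigma(Q)<4\sqrt n$.

(ii) For every $\varepsilon>0$ there is a graph whose lattice of flats, of rank $n$
say, has the property that every Boolean partition has a member $Q$ with
$\sigma(Q)<\varepsilon n$.
\end{theorem}

Section 2 proves Theorem \ref{forest}. The point is to decompose pairs of nested
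subspaces, for which an induction on the forest works. Section 3, which is
independent of Section 2, proves Theorems \ref{counter} and \ref{strong}. Section 4
lists what we have not been able to decide.

\medskip
\noindent{\bf Remark} The shape of Theorem \ref{forest} and the weights of the three
kinds of steps come from \ct{fs}, and Lemma \ref{vv}, on which the construction turns,
comes from \ct{vv}. We describe subspaces of a direct sum in the manner of Goursat's
lemma, and $\chi$ is the state space dimension familiar from trellises of linear codes.
The double count in Lemma \ref{count} is the one that bounds interval packings of
$B(n)$ and the Stanley depth of squarefree Veronese ideals \ct{en,ci,kssy}. The new
step in Section 3 is Lemma \ref{rigid}, which forces that packing problem on a
geometric lattice. Series extensions and $q$-lifts were recently used for a different
purpose, to disprove the unimodality of the numbers $|L_k|$, in \ct{dllw}.

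\section{Subspaces and Motzkin Labellings}

Throughout this section $F=\F_q$. We need the following result of Vogt and Voigt
\ct{vv}, also used in \ct{fs}. The short proof is theirs.

\begin{lemma}\label{vv}
Let $W$ be a finite dimensional vector space over $F$. There is a bijection
$\phi:W^*\to W$ with $b(\phi(b))\neq 1$ for all $b\in W^*$.
\end{lemma}

\begin{proof}
In dual bases, write $b=(b_1,\ldots,b_g)$ and define $\phi(b)=(x_1,\ldots,x_g)$ one
coordinate at a time. Let $a_i=1-\sum_{j<i}b_jx_j$. Put $x_i=1$ if $b_i=0$, and
$x_i=1+a_i/b_i$ otherwise. Then $a_{i+1}=a_i$ in the first case and $a_{i+1}=-b_i$ in
the second. As $a_1=1$, all the $a_i$ are nonzero, and $a_{g+1}\neq0$ says that
$b(\phi(b))\neq1$. For fixed $b_1,\ldots,b_{i-1}$ the map $b_i\mapsto x_i$ is a
bijection of $F$. So $\phi$ is a bijection.
\end{proof}

The next lemma gives the recursive structure of $B_q(T)$.

\begin{lemma}\label{rec}
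(i) Let $T$ have components $T^1,\ldots,T^s$. Then $B_q(T)$ consists of the subspaces
$G_1\oplus\cdots\oplus G_s$ with $G_i\in B_q(T^i)$.

(ii) Let $T$ be a tree with root $v$, let $T'=T\setminus\{v\}$, and let
$\pi=\pr_{T'}$. A subspace $G\seq F^T$ belongs to $B_q(T)$ if and only if
$\pi(G)\in B_q(T')$.
\end{lemma}

\begin{proof}
Part (i) holds because each chain vector is supported in one component. For (ii), note
that $x$ is a chain vector if and only if $\pi(x)$ is one. This gives the only if part.
Conversely, if $\pi(G)$ is spanned by chain vectors, then lifts of these vectors to $G$,
together with $G\cap\ker\pi$, span $G$ and are chain vectors.
\end{proof}

A {\em section} of $T$ is a pair $(K,G)$, where $G\in B_q(T)$ and $K$ is an arbitrary
subspace of $G$. Its {\em height} is $\dim G-\dim K$. For a section we put
$$\chi(A)=\dim\pr_A(G)-\dim(K\cap F^A),$$
and define $\Psi(K,G)$ by (\ref{psi}). The height is $\chi(T)$. We identify
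$X\in B_q(T)$ with the section $(X,X)$ of height $0$.

Let $(K,G)$ be a section and let $y_1,\ldots,y_m$ be vectors that are linearly
independent modulo $G$. For $S\seq[m]$ let $Y_S$ be the span of the $y_i$ with $i\in S$.
If $G+Y_S\in B_q(T)$ for all $S$, we call the set of $2^m$ sections
$$\{(K+Y_S,\;G+Y_S)\;:\;S\seq[m]\}$$
a {\em cube} of {\em dimension} $m$, with {\em base} $(K,G)$ and {\em directions}
$y_1,\ldots,y_m$. A cube of sections of height $0$ is a Boolean subset of $B_q(T)$.
The useful feature of a cube is that one complement serves for all its members:
\begin{equation}\label{compl}
\mbox{if } G=K\oplus W, \mbox{ then } G+Y_S=(K+Y_S)\oplus W \mbox{ for all } S.
\end{equation}

An {\em open labelling} is one that satisfies (M1) and (M2), but not necessarily (M3).
The definitions of $u(P)$, $d(P)$, and $w(P,q)$ apply without change.

\begin{theorem}\label{sections}
Let $T$ be a rooted forest.

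(i) $\Psi(K,G)$ is an open labelling for every section $(K,G)$ of $T$.

(ii) Let $P$ be an open labelling of $T$ whose second labels at the roots are
$h_1,\ldots,h_s$, and let $g\geq0$. The sections of height $g$ that $\Psi$ maps to $P$
form a disjoint union of
$$\mu_q(g;h_1,\ldots,h_s)\,(q-1)^{d(P)}\,w(P,q)$$
cubes. Each of these has dimension $|T|-u(P)-d(P)$, and its base $(K,G)$ has
$\dim G=u(P)$.
\end{theorem}

\begin{proof}
We use induction on $|T|$. The empty forest has the single section $(0,0)$, and the
result holds. If $T$ is a tree, the height of a section is the second label of its
root, and $\mu_q(g;h)$ is $1$ for $g=h$ and $0$ otherwise. So for a tree, (ii) says that
the sections mapped to $P$ form $(q-1)^{d(P)}w(P,q)$ cubes of the stated kind. We
consider two cases.

\medskip
(a) {\em $T$ has components $T^1,\ldots,T^s$, where $s\geq2$.} Put $V_i=F^{T^i}$. By
Lemma \ref{rec}(i), a section $(K,G)$ of $T$ has $G=\bigoplus_i(G\cap V_i)$, and its
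{\em components} $(K\cap V_i,\,G\cap V_i)$ are sections of the $T^i$. The restriction
of $\Psi(K,G)$ to $T^i$ is the labelling of the $i$th component. This gives (i).

Let $P^i$ be the restriction of $P$ to $T^i$. By induction the sections of $T^i$ mapped
to $P^i$ are partitioned into cubes. Choose one of these cubes for each $i$, say with
base $(K_i,G_i)$. There are $(q-1)^{d(P)}w(P,q)$ ways to do so. Choose $W_i$ with
$G_i=K_i\oplus W_i$, so that $\dim W_i=h_i$. Let $K_0$, $G_0$, $W$ be the direct sums of
the $K_i$, the $G_i$, and the $W_i$, and let $y_1,\ldots,y_m$ be the directions of the
$s$ cubes taken together. They are independent modulo $G_0$.

Picking one member from each cube amounts to picking $S\seq[m]$. A section $(K,G)$ with
these components has $G=G_0+Y_S$ and $K\supseteq K_0+Y_S$. By (\ref{compl}),
$$K=(K_0+Y_S)\oplus Z$$
for a unique subspace $Z\seq W$, namely $Z=K\cap W$. For any $Z\seq W$, the space
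$K\cap V_i$ is then the direct sum of $(K_0+Y_S)\cap V_i$ and $Z\cap W_i$. So the
components are the prescribed ones exactly when $Z\cap W_i=0$ for all $i$. The height of
$(K,G)$ is the codimension of $Z$ in $W$.

For height $g$ there are therefore $\mu_q(g;h_1,\ldots,h_s)$ choices of $Z$, and they do
not depend on $S$. Fixing $Z$ and varying $S$ gives a cube with base $(K_0+Z,G_0)$ and
directions $y_1,\ldots,y_m$. Both $m$ and $\dim G_0$ are sums over the components, so
they have the values claimed.

\medskip
(b) {\em $T$ is a tree with root $v$.} Let $T'$ and $\pi$ be as in Lemma \ref{rec}(ii),
put $V'=F^{T'}$, and let $e$ be the coordinate vector of $v$. The {\em trace} of a
section $(K,G)$ of $T$ is the section $(K\cap V',\,\pi(G))$ of $T'$. The labelling of
the trace is the restriction of $\Psi(K,G)$ to $T'$, the height of the trace is $g_v$,
and the height of $(K,G)$ is $h_v$.

By induction, the sections of $T'$ are partitioned into cubes, on each of which the
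labelling and the height are constant. Fix one such cube, with labelling $P'$, height
$g$, base $(K',G')$, and directions $y_1,\ldots,y_m$. We determine all the sections of
$T$ whose trace lies in it. Choose $W$ with $G'=K'\oplus W$, so that $\dim W=g$, and write
$K'_S=K'+Y_S$ and $G'_S=G'+Y_S$.

If $(K,G)$ has trace $(K'_S,G'_S)$ then, by (\ref{compl}),
$$K'_S\seq K\seq G\seq K'_S\oplus W\oplus Fe.$$
Hence $K=K'_S\oplus\ol K$ and $G=K'_S\oplus\ol G$ for unique subspaces
$\ol K\seq\ol G$ of $W\oplus Fe$, and these satisfy
$$\ol K\cap W=0,\qquad \pi(\ol G)=W.$$
Conversely, by Lemma \ref{rec}(ii), any such pair $(\ol K,\ol G)$ gives a section with
trace $(K'_S,G'_S)$. Now $\ol K$ is either $0$ or $F(e+x)$ for a unique $x\in W$, and
$\ol G$ is either $W\oplus Fe$ or the graph
$$\Gamma_b=\{x+b(x)e\;:\;x\in W\}$$
of a unique $b\in W^*$. Also $e+x\in\Gamma_b$ if and only if $b(x)=1$. This leaves four
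kinds of pairs, and the list does not depend on $S$:
$$
\begin{array}{cllcc}
\mbox{kind}&\ol K&\ol G&\mbox{height}&\mbox{number of pairs}\\ \hline
1&0&W\oplus Fe&g+1&1\\
2&F(e+x)&\Gamma_b,\ \ b(x)=1&g-1&(q^g-1)q^{g-1}\\
3&0&\Gamma_b&g&q^g\\
4&F(e+x)&W\oplus Fe&g&q^g
\end{array}
$$
The heights show that (M2) holds at $v$. Let $c_1,\ldots,c_s$ be the children of $v$,
that is, the roots of $T'$. By induction, the number of cubes of $T'$ with labelling
$P'$ and height $g$ is
\begin{equation}\label{below}
\mu_q(g;h_{c_1},\ldots,h_{c_s})\,(q-1)^{d(P')}\,w(P',q).
\end{equation}
Our cube is one of them, so the factor $\mu_q$ is nonzero. This forces
$h_{c_i}\leq g\leq h_{c_1}+\cdots+h_{c_s}$, which is (M1) at $v$. Part (i) follows.

For a fixed pair of kind 1 or 2, varying $S$ gives a cube with base
$(K'+\ol K,\,K'+\ol G)$ and directions $y_1,\ldots,y_m$. Kind 1 yields one cube. For it
$v$ is an up vertex, and $\dim(K'+\ol G)=\dim G'+1$. Kind 2 yields
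$$(q^g-1)q^{g-1}=(q-1)(q^{g-1}+q^g+\cdots+q^{2g-2})$$
cubes. For these $v$ is a down vertex, and $\dim(K'+\ol G)=\dim G'$.

For kinds 3 and 4 the vertex $v$ is horizontal, and we match the two kinds using the
bijection $\phi$ of Lemma \ref{vv}. Let $b\in W^*$ and $y_{m+1}=e+\phi(b)$. Since
$b(\phi(b))\neq1$, we have
$$\Gamma_b\oplus Fy_{m+1}=W\oplus Fe.$$
So $y_1,\ldots,y_{m+1}$ are independent modulo $K'+\Gamma_b$. They are the directions of
a cube with base $(K',\,K'+\Gamma_b)$, and this cube consists of the sections of kind 3
with parameter $b$ and the sections of kind 4 with parameter $\phi(b)$, for all
$S\seq[m]$. As $\phi$ is a bijection, the sections of kinds 3 and 4 are partitioned into
$q^g$ cubes of dimension $m+1$. For these, $\dim(K'+\Gamma_b)=\dim G'$.

Given an open labelling $P$ of $T$, apply this to each of the cubes counted by
(\ref{below}), with $P'$ the restriction of $P$ and $g=g_v$. The numbers just found
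multiply (\ref{below}) to give $(q-1)^{d(P)}w(P,q)$. The dimension of a cube has gone up
by one exactly when $v$ is horizontal, and the dimension of the larger space of its base
has gone up by one exactly when $v$ is an up vertex. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{forest}]
Apply Theorem \ref{sections} with $g=0$. The number $\mu_q(0;h_1,\ldots,h_s)$ is $1$ if
all the $h_i$ are zero and is $0$ otherwise. So $\Psi$ takes $B_q(T)$ to $\cM(T)$, and
$\Psi^{-1}(P)$ is a disjoint union of $(q-1)^{d(P)}w(P,q)$ Boolean subsets, of minimum
rank $u(P)$ and maximum rank $u(P)+(n-u(P)-d(P))=n-d(P)$. By (M3) and (M1),
$$u(P)-d(P)=\sum_{v}(h_v-g_v)
=\sum_{v}\Big(\sum_{c\text{ a child of }v}h_c\;-\;g_v\Big)\geq0.$$
Hence each of these subsets has $\sigma\geq n$. Counting their elements of rank $k$
gives (\ref{identity}).
\end{proof}

\begin{example}\label{star}
Let $T$ consist of a root $v$ with $N$ children $1,\ldots,N$. A Motzkin labelling is
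determined by the set of leaves that are up vertices. If this set is empty we get one
Boolean subset, of rank $N+1$. If it has $j\geq1$ elements then $g_v=1$, the root is a
down vertex, and its weight is $\mu_q(1;1,\ldots,1)=(q-1)^{j-1}$. We get $(q-1)^j$
Boolean subsets running from rank $j$ to rank $N$. The rank generating function of
$B_q(T)$ is therefore
$$(1+t)^{N+1}+\sum_{j\geq1}\binom Nj(q-1)^jt^j(1+t)^{N-j}=t(1+t)^N+(1+qt)^N.$$
For $q=2$ the nonzero chain vectors are $e_v$ and the $2N$ vectors $e_i$, $e_i+e_v$. The
latter represent the cycle matroid of $K_{2,N}$, and they span every element of $B_2(T)$
other than the atom $\F_2e_v$. So the lattice in Theorem \ref{counter} is $B_2(T)$ with
this atom removed.
\end{example}

\section{Spanning Sets and Boolean Subsets}

Let $M$ be a loopless matroid of rank $k\geq1$ on $[N]$, with rank function $\rho$.
Let $\wh M$ be the matroid obtained by replacing each $i\in[N]$ by two elements
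$a_i,b_i$ in series. For $S\seq[N]$ write
$$\wh S=\{a_i,b_i\;:\;i\in S\}.$$
The circuits of $\wh M$ are the sets $\wh C$, with $C$ a circuit of $M$. In particular
$\wh M$ is simple. If $M$ is the cycle matroid of a graph, then $\wh M$ is the cycle
matroid of the graph with every edge subdivided once.

For a set $X$ of elements of $\wh M$, let $X^1$ be the set of $i$ for which $X$ contains
at least one of $a_i,b_i$, and let $X^2$ be the set of $i$ for which it contains both.
Then $X$ is independent if and only if $X^2$ is independent in $M$. So the rank of $X$ is
\begin{equation}\label{rank}
r(X)=|X^1|+\rho(X^2).
\end{equation}
Let $L$ be the lattice of flats of $\wh M$. It has rank $n=N+k$.

If $X^2$ spans $M$, then (\ref{rank}) shows that the closure of $X$ is $\wh{X^1}$.
Consequently, for a basis $J$ of $M$, the set $\wh J$ is a flat of rank $2k$, the flats
containing it are exactly the sets $\wh S$ with $S\supseteq J$, and these have rank
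$r(\wh S)=|S|+k$. A Boolean subset passing through $\wh J$ therefore has very little
freedom.

\begin{lemma}\label{rigid}
Let $J$ be a basis of $M$ and let $Q$ be a Boolean subset of $L$ containing $\wh J$. Write
the greatest element of $Q$ as $\wh S$. Then

(i) $\wh A\in Q$ whenever $J\seq A\seq S$.

(ii) $\sigma(Q)\leq 3k+|S|$.

(iii) $J$ is the only basis of $M$ with $\wh J\in Q$.
\end{lemma}

\begin{proof}
(i) The elements of $Q$ above $\wh J$ form a Boolean algebra of rank
$r(\wh S)-r(\wh J)=|S|-k$. They lie in the interval $[\wh J,\wh S]$ of $L$, which has just
$2^{|S|-k}$ elements. So they fill this interval.

(ii) The least element of $Q$ has rank at most $2k$, and the greatest has rank $|S|+k$.

(iii) Suppose $\wh I\in Q$ for a basis $I\neq J$, and put $j=|I\setminus J|\geq1$. We have
$I\seq S$, so $\wh{I\cup J}\in Q$ by (i). This flat is the join of $\wh I$ and $\wh J$ in
$Q$, and its rank is $2k+j$. The rank function is modular on the Boolean algebra $Q$, so
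the meet of $\wh I$ and $\wh J$ in $Q$ has rank $2k+2k-(2k+j)=2k-j$. But this meet is
contained in $\wh I\cap\wh J$, a set with only $2k-2j$ elements. This is a contradiction.
\end{proof}

\begin{lemma}\label{count}
Fix a Boolean partition of $L$. For each basis $J$ of $M$ let $Q_J$ be the member
containing $\wh J$, and let $\wh{S_J}$ be its greatest element.

(i) The sum of $|S_J|-k$ over all bases $J$ is at most the number of spanning sets of
$M$ of size $k+1$.

(ii) If every circuit of $M$ has at least $\ell$ elements, then for some basis $J$
$$\sigma(Q_J)\leq 4k+\frac{N-k}{\ell}.$$
\end{lemma}

\begin{proof}
(i) By Lemma \ref{rigid}(i), $Q_J$ contains $\wh A$ for each of the $|S_J|-k$ spanning sets
$A=J\cup\{i\}$ with $i\in S_J\setminus J$. By Lemma \ref{rigid}(iii), the $Q_J$ are distinct
members of the partition, and hence pairwise disjoint. So no set $A$ is counted twice.

(ii) Let $\beta$ be the number of bases and $\beta'$ the number of spanning sets of size
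$k+1$. Each basis lies in $N-k$ of these sets. Each of these sets contains a circuit, and
removing any element of the circuit leaves a basis. Thus $\ell\beta'\leq(N-k)\beta$. By (i),
some $J$ has $|S_J|-k\leq(N-k)/\ell$. Now use Lemma \ref{rigid}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $M$ be the cycle matroid of $N$ parallel edges. Then $\wh M$ is the cycle matroid of
$K_{2,N}$, $k=1$, and $n=N+1$. The bases of $M$ are the sets $\{i\}$, and we write $S_i$ for
$S_{\{i\}}$.

Suppose that $L$ has a Boolean packing. By Lemma \ref{rigid}(ii), $3+|S_i|\geq N+1$, that is,
$$|S_i|-1\geq N-3\qquad\mbox{for all } i.$$
The member that contains the least element of $L$ has $\sigma\geq n$, so it contains the
greatest element of $L$ as well. It therefore has $N+1$ atoms, and two of them must be
$\{a_i\}$ and $\{b_i\}$ for the same $i$. Its element of rank $2$ above these two is the flat
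$\{a_i,b_i\}$. So $S_i=[N]$ for this $i$. Lemma \ref{count}(i) now gives
$$(N-1)+(N-1)(N-3)\leq\binom N2.$$
For $N\geq2$ this says $N-2\leq N/2$. Hence $N\leq4$.

Conversely, let $N\leq4$. By (\ref{rank}), the flats are the sets $\wh S$ and the sets
containing no pair $\{a_i,b_i\}$. Take the Boolean subset formed by the closures of the
subsets of the basis $\{b_1,a_1,a_2,\ldots,a_N\}$. For each $i$ with $2\leq i\leq N$, take also
the interval from $\{b_i\}$ to $\{b_i\}\cup\{a_j:j\neq i\}$. These Boolean subsets are
disjoint, have $\sigma=n$, and cover all the flats of rank at most $1$. If $N\leq3$, the
remaining flats can be taken as one-element members.

If $N=4$, the remaining flats of rank $2$ are the six sets $\{b_i,b_j\}$ and the sets $\wh S$
for $S=\{2\},\{3\},\{4\}$. Pair each $\{b_i,b_j\}$ with a flat $\{b_i,b_j,a_l\}$, where
$l\neq i,j$. Pair the last three with the sets $\wh S$ for $S=\{2,3\},\{3,4\},\{2,4\}$
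respectively. These nine flats of rank $3$ are distinct and have not been used, and each pair
has $\sigma=5$. All the flats now left have rank at least $3$ and can be taken as one-element
members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
(i) Define $k$ by $k+1=\lceil\frac12\sqrt{n+2}\,\rceil$, so that $1\leq k<n/2$. Let $M$ be the
uniform matroid of rank $k$ on $N=n-k$ elements. Its circuits have $k+1$ elements, and $L$ has
rank $n$. By Lemma \ref{count}(ii), every Boolean partition of $L$ has a member $Q$ with
$$\sigma(Q)\leq 4k+\frac{n-2k}{k+1}=4(k+1)+\frac{n+2}{k+1}-6<4\sqrt{n+2}-2.$$
The right hand side is at most $4\sqrt n$ when $n\geq4$.

(ii) By a theorem of Erd\H{o}s \ct{er} there are graphs whose girth and chromatic number are
both arbitrarily large. Such a graph has a connected subgraph of large minimum degree. So there
is a connected graph with $k+1$ vertices, $N>8k/\varepsilon$ edges, and girth
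$\ell>2/\varepsilon$. Let $M$ be its cycle matroid. Then $L$ is the lattice of flats of the
subdivided graph, and Lemma \ref{count}(ii) gives a member $Q$ with
$\sigma(Q)\leq4k+N/\ell<\varepsilon N<\varepsilon n$.
\end{proof}

\begin{example}\label{numbers}
The obstruction cannot be seen from the rank numbers. For $K_{2,5}$ these are
$1,10,45,90,90,37,1$, with generating function
$$(1+t)^6+4t(1+t)^4+14t^2(1+t)^2+18t^3+45t^4+27t^5.$$
Every term has the form that a Boolean packing of a lattice of rank $6$ would produce.
\end{example}

\section{Some Problems}

Theorem \ref{counter} settles Bj\"orner's question as it was asked. We have not been able to
settle the following variants.

(i) Our smallest counterexample has rank $6$. Does every geometric lattice of rank at most $5$
have a Boolean packing?

(ii) The lattices $B_q(T)$ are supersolvable, since the coordinate hyperplane of a leaf is a
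modular flat. So are the partition and Dowling lattices. Does every supersolvable geometric
lattice have a Boolean packing?

(iii) Let $f(n)$ be the largest integer such that every geometric lattice of rank $n$ has a
Boolean partition with $\sigma(Q)\geq f(n)$ for all members $Q$. Theorem \ref{strong} gives
$f(n)<4\sqrt n$ for $n\geq4$, but we have no matching lower bound. Is $f(n)$ of order $\sqrt n$?

(iv) Does the numerical consequence of a Boolean packing survive, as it does in Example
\ref{numbers}? That is, is $\sum_k|L_k|t^k$ always a nonnegative combination of the polynomials
$t^a(1+t)^b$ with $2a+b\geq n$? A positive answer would strengthen the top-heavy inequalities.

\begin{thebibliography}{99}

\bibitem{bj} A. Bj\"orner, {\em The homology and shellability of matroids and geometric
lattices}, in Matroid Applications (N. White, ed.), Cambridge University Press, 1992, 226--283.

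\bibitem{bhmpw} T. Braden, J. Huh, J. P. Matherne, N. Proudfoot, and B. Wang,
{\em Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem{ci} M. Cimpoea\c{s}, {\em Stanley depth of square free Veronese ideals},
arXiv:0907.1232.

\bibitem{ds} R. S. Deodhar and M. K. Srinivasan, {\em A statistic on involutions},
J. Algebraic Combin. 13 (2001), 187--198.

\bibitem{dllw} A. Divoux, M. Larson, C. Lowen, and S. Wang, {\em Matroid flat counts can have
many peaks}, arXiv:2608.07342.

\bibitem{en} K. Engel, {\em Interval packing and covering in the Boolean lattice},
Combin. Probab. Comput. 5 (1996), 373--384.

\bibitem{er} P. Erd\H{o}s, {\em Graph theory and probability}, Canad. J. Math. 11 (1959),
34--38.

\bibitem{fs} J. D. Farley and M. K. Srinivasan, {\em Subspaces, subsets, and Motzkin paths},
arXiv:2407.06559.

\bibitem{gr} J. R. Griggs, {\em Sufficient conditions for a symmetric chain order},
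SIAM J. Appl. Math. 32 (1977), 807--809.

\bibitem{hw} J. Huh and B. Wang, {\em Enumeration of points, lines, planes, etc.},
Acta Math. 218 (2017), 297--317.

\bibitem{kssy} M. T. Keller, Y.-H. Shen, N. Streib, and S. J. Young, {\em On the Stanley depth
of squarefree Veronese ideals}, arXiv:0910.4645.

\bibitem{sr} M. K. Srinivasan, {\em Boolean packings in Dowling geometries},
European J. Combin. 19 (1998), 727--731.

\bibitem{vv} F. Vogt and B. Voigt, {\em Symmetric chain decompositions of linear lattices},
Combin. Probab. Comput. 6 (1997), 231--245.

\bibitem{wh} G. Whittle, {\em $q$-lifts of tangential $k$-blocks}, J. London Math. Soc. (2) 39
(1989), 9--15.

\end{thebibliography}

\end{document}
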